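# Tight Approximation Ratios for Configurable Machine Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casey, Rajaraman, Stalfa and Tan gave an $O(\log(cnk))$-approximation for scheduling $n$ splittable jobs on configurable machines with $k$ block types and at most $c$ blocks per machine. We obtain the ratio $\ln\Delta+O(\ln\ln\Delta)$, where $\Delta=\min\{c,n\}$. The leading constant is optimal unless P = NP. For bounded $c$ we obtain $\ln\Delta+4$, by removing the $\ln\ln$ term from the best known bound for column-sparse covering integer programs. For a fixed number of configurations we improve the ratio from $3+\varepsilon$ to the optimal value $2$. We also rule out asymptotic ratios below $7/5$, which answers a question of Casey et al. For fixed $k$ we obtain additive error $k-1$, which is optimal up to a constant factor.

## 1. Introduction

### The problem

An instance of Configurable Machine Scheduling (CMS) has $n$ jobs, $k$ block types and a set $C$ of configurations. A configuration $\sigma$ is a multiset of blocks, written as a vector $a_\sigma\in\mathbb Z_{\ge0}^k$. Job $j$ has demand $d_j>0$, and a block of type $i$ supplies $f_j(i)\ge 0$ units of it. A schedule opens machines, gives each a configuration, and assigns each block to at most one job, so that all demands are met. The minimum number of machines is OPT. Numbers are encoded in binary. Put

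$$c=\max_\sigma\|a_\sigma\|_1,\qquad \Delta=\min\{c,n\},\qquad v_{ji}=\min\{1,f_j(i)/d_j\}.$$

We call $v_{ji}$ the *value* of type $i$ to job $j$. A bundle $X\in\mathbb Z_{\ge0}^k$ satisfies $j$ exactly when $v_j\cdot X\ge1$. We assume that the instance is feasible and that every type occurs in some configuration.

It suffices to compute machine counts $Y_\sigma$ and satisfying bundles $X_j$ with $\sum_jX_j\le\sum_\sigma Y_\sigma a_\sigma$. Indeed, sort the machines by configuration, line up the blocks of each type in machine order, and give each job an interval. This yields $O(nk+|C|)$ runs of identical machines.

### Previous results

To our knowledge, the best known results for CMS are those of Casey et al. [3]:

- an $O(\log(cnk))$-approximation in general;
- for fixed $|C|$, a schedule with at most $\min\{(3+\varepsilon)\mathrm{OPT},\,(2+\varepsilon)\mathrm{OPT}+|C|\}$ machines, and NP-hardness of every ratio below 2;
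- a PTAS when $|C|$ and $c$ are both fixed.

Their factor-2 hardness uses instances with constant OPT. They ask whether fixed $|C|$ allows an asymptotic PTAS, or even constant additive error. They also ask whether the case of fixed $|C|$ and $c$ is hard at all.

CMS contains Set Cover: use one job and one type per element, and one configuration per set. So it is NP-hard to approximate within $(1-\varepsilon)\ln n$ [7], and within $\ln c-O(\ln\ln c)$ for large fixed $c$ [15].

A *covering integer program* (CIP) has the form

$$\min\{w\cdot z:\ Az\ge\mathbf 1,\ 0\le z\le u,\ z\text{ integral}\},$$

with nonnegative rational $A,w$ and integral $u$. Let $D$ be the largest number of nonzero entries in a column of $A$. Kolliopoulos and Young [11] obtained the ratio $O(\log D)$, and Chen, Harris and Srinivasan [5] obtained $(1+o(1))\ln D$. The best bound we know is $\ln D+\ln\ln D+O(1)$, due to Chekuri and Quanrud [4].

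### New results

All our algorithms are deterministic.

**Theorem 1.** CMS has a polynomial-time algorithm with ratio $\ln\Delta+2\ln(\ln\Delta+3)+3$.

This ratio is independent of $k$ and of the larger of $c$ and $n$. With [15], it determines the approximability in terms of $c$ as $\ln c\pm O(\ln\ln c)$.

**Theorem 2.** CIPs have a polynomial-time algorithm with ratio $\ln D+4$. Consequently, CMS has a $(\ln\Delta+4)$-approximation whose running time is $n^{O(c)}$ times a polynomial in the input size.

**Theorem 3.** For fixed $|C|$, CMS has a polynomial-time 2-approximation.

**Theorem 4.** Unless P = NP, for no $\varepsilon>0$ is there a polynomial-time algorithm that uses at most $(7/5-\varepsilon)\mathrm{OPT}+o(\mathrm{OPT})$ machines. This holds even when $|C|=1$.

**Theorem 5.**

- (a) For fixed $k$, and arbitrary $C$ and $c$, a schedule with at most $\mathrm{OPT}+k-1$ machines can be found in polynomial time.
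- (b) For fixed $|C|$ and $c$, CMS has an FPTAS.
- (c) For fixed $k\ge3$, achieving additive error less than $\lfloor k/3\rfloor$ is NP-hard. Exact optimization is NP-hard even for a single configuration of three blocks.

Part (c) is a short corollary of a theorem of Nguyen and Elbassioni [13].

| Setting | Previous bound [3] | New bound | Hardness threshold |
|---|---|---|---|
| General | $O(\log(cnk))$ | $\ln\Delta+O(\ln\ln\Delta)$ | $\ln c-O(\ln\ln c)$ [15] |
| Fixed $c$ | $O(\log(nk))$ | $\ln\Delta+4$ | the same |
| Fixed number of configurations | $3+\varepsilon$ | $2$ | $2$ [3]; asymptotically $7/5$ (new) |
| Fixed number and size of configurations | PTAS | $\mathrm{OPT}+k-1$; FPTAS | additive $\lfloor k/3\rfloor$ |

## 2. Two tools

The first tool is the slot rounding of Shmoys and Tardos [14], in the covering form known from Bezáková and Dani [1].

**Lemma 6.** Let $b\in\mathbb Z_{\ge0}^k$, and let $x_j\in\mathbb Q_{\ge0}^k$ satisfy $\sum_jx_j\le b$. In polynomial time one can find bundles $X_j$ with $\sum_jX_j\le b$ and

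$$v_j\cdot X_j\ge v_j\cdot x_j-\max_i v_{ji}.$$

In particular, every job with $v_j\cdot x_j\ge2$ is satisfied.

*Proof.* First give job $j$ the bundle $\lfloor x_j\rfloor$. The remaining supply is integral. Lay the fractional parts of $x_j$ along a line, in order of nonincreasing value to $j$. Cut the line into slots of length one, of which the last may be incomplete.

The complete slots of all jobs are fractionally assigned to types within the remaining supply. By integrality of network flows, we can give every complete slot one block of a type occurring in it, within that supply. This block is worth at least the entire content of the job's next slot. Hence the job loses at most the value of its first slot, which is at most $\max_iv_{ji}$. ∎

The *random rounding* of $\mu\ge0$ is the random variable $X\in\{\lfloor\mu\rfloor,\lceil\mu\rceil\}$ with mean $\mu$. For $0<s\le1$ and $0\le g\le1$,

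$$\mathbb E[s^{gX}]\le e^{-(1-s)g\mu},\qquad \Pr[X=0]\le e^{-\mu},\qquad \Pr[X=1]\le\mu e^{1-\mu}.\tag{1}$$

For the first two bounds, write $X$ as a sum of independent Bernoulli variables, and use $s^g\le1-(1-s)g$ and $1-x\le e^{-x}$. For the third, $\Pr[X=1]$ equals $\mu$ when $\mu\le1$, and equals $\max\{0,2-\mu\}\le e^{1-\mu}$ when $\mu\ge1$.

We derandomize by the method of conditional expectations. Each estimator below is a sum of polynomially many products of functions of single independent variables. Its conditional expectations can therefore be computed to polynomially many bits. The slack in our constants absorbs the numerical errors, including rational approximation of the scaling factor $t$.

## 3. The general problem: proof of Theorem 1

We use randomized rounding followed by repair, as in [4]. We sample machines whose blocks are shared *fractionally*, and ask that each job be covered twice. Double coverage affects only the lower-order term. It then allows Lemma 6 to make all assignments integral without opening another machine.

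**The cost of repair.** Job $j$ alone needs exactly

$$m_j=\Big\lceil 1\big/\max_\sigma v_j\cdot a_\sigma\Big\rceil$$

machines. In an optimal schedule, job $j$ appears on at least $m_j$ machines, and each machine serves at most $\Delta$ jobs. Hence

$$\sum_jm_j\le\Delta\cdot\mathrm{OPT}.\tag{2}$$

**The relaxation.** Minimize $\sum_\sigma y_\sigma$ over $y_\sigma\ge0$ and $x_{\sigma j}\in\mathbb R^k_{\ge0}$, subject to

$$\sum_jx_{\sigma j}\le y_\sigma a_\sigma\quad\forall\sigma,\qquad v_j\cdot x_{\sigma j}\le y_\sigma\quad\forall\sigma,j,\qquad\sum_\sigma v_j\cdot x_{\sigma j}\ge1\quad\forall j.$$

The optimum is at most OPT. To see this, take an optimal schedule. Whenever one machine gives a job value greater than 1, scale that job's bundle on that machine down to value 1. Every job still has total value at least 1. Summing over the machines of each configuration gives a feasible solution.

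Solve this LP and discard the configurations with $y_\sigma=0$. Put $g_{\sigma j}=v_j\cdot x_{\sigma j}/y_\sigma$. Then $0\le g_{\sigma j}\le1$ and $\sum_\sigma g_{\sigma j}y_\sigma\ge1$.

**The algorithm.** Let $\lambda=\ln\Delta+3$ and $t=\ln\Delta+2\ln\lambda+1$.

1. Open $Y_\sigma$ machines of configuration $\sigma$, where the $Y_\sigma$ are independent random roundings of $ty_\sigma$.
2. Put $x_j=\sum_\sigma(Y_\sigma/y_\sigma)x_{\sigma j}$. These vectors sum to at most $b=\sum_\sigma Y_\sigma a_\sigma$. Apply Lemma 6.
3. Put $Z_j=v_j\cdot x_j=\sum_\sigma g_{\sigma j}Y_\sigma$. Give each job with $Z_j<2$ its own $m_j$ additional machines.

Step 2 satisfies the jobs with $Z_j\ge2$, and step 3 satisfies the rest. Since $t>1$, the number of machines is at most

$$\Phi=\sum_\sigma Y_\sigma+\sum_jm_j\,t^{2-Z_j}.$$

By independence and (1) with $s=1/t$,

$$\mathbb E[t^{-Z_j}]\le\exp\Big(-(1-1/t)\,t\sum_\sigma g_{\sigma j}y_\sigma\Big)\le e^{1-t}.$$

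Together with (2), this gives

$$\mathbb E\Phi\le(t+\Delta t^2e^{1-t})\,\mathrm{OPT}=\big(t+(t/\lambda)^2\big)\mathrm{OPT}.$$

Now $t/\lambda=1+(2\ln\lambda-2)/\lambda\le1+2/e^2$, so $(t/\lambda)^2<1.62$. Therefore $\mathbb E\Phi\le(\ln\Delta+2\ln\lambda+2.62)\,\mathrm{OPT}$. Fixing the $Y_\sigma$ by conditional expectations of $\Phi$ proves the theorem. ∎

## 4. Covering integer programs: proof of Theorem 2

When a fractional solution is scaled by $t$ and rounded, a row can fail with probability of order $te^{-t}$. This happens when its entries are just below 1, and it is the source of the $\ln\ln D$ term in [4]. We add valid inequalities that reduce the failure probability to $O(e^{-t})$.

### One row

Let $\alpha\in[0,1]^N$ and consider the constraint

$$\alpha\cdot x\ge1.\tag{$K_0$}$$

Call an index $i$ *big* if $\alpha_i\ge1/2$, and *small* otherwise. Number the big indices $1,\dots,h$ so that $\alpha_1\le\dots\le\alpha_h$. For each big $p$ with $\alpha_p<1$, put $\gamma_{pi}=\min\{1,\alpha_i/(1-\alpha_p)\}$ and consider

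$$\frac12\sum_{i=1}^px_i+\sum_{i=p+1}^hx_i+\frac12\sum_{i\text{ small}}\gamma_{pi}x_i\ge1.\tag{$K_p$}$$

**Lemma 7.** Every nonnegative integer solution of $(K_0)$ satisfies every $(K_p)$.

*Proof.* View the solution $x$ as a multiset of indices. If it contains two big elements, or one big element with index greater than $p$, the claim is immediate.

Suppose its only big element has index at most $p$. Then $\sum_{\text{small}}\alpha_ix_i\ge1-\alpha_p$. Since $x$ is integral, $\sum_{\text{small}}\gamma_{pi}x_i\ge1$, and the left side of $(K_p)$ is at least $\frac12+\frac12$.

Suppose it has no big element. We have $\gamma_{pi}\ge2\alpha_i$ for small $i$, because $\alpha_i<1/2$ and $1-\alpha_p\le1/2$. So $(K_0)$ implies $(K_p)$. ∎

For $X\in\mathbb Z_{\ge0}^N$, let $B=X_1+\dots+X_h$ and define

$$\Psi(X)=\mathbf 1[B=0]\;2^{\,2-\sum_{\text{small}}2\alpha_iX_i}+\sum_{p\text{ big},\ \alpha_p<1}\mathbf 1[B=X_p=1]\;2^{\,1-\sum_{\text{small}}\gamma_{pi}X_i}.$$

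**Lemma 8.** If $\alpha\cdot X<1$, then $\Psi(X)\ge1$. Moreover, let $x\ge0$ satisfy $(K_0)$ and all $(K_p)$, let $t>0$, and let the $X_i$ be independent random roundings of $tx_i$. Then $\mathbb E\Psi(X)\le15e^{-t}$.

*Proof.* Suppose $\alpha\cdot X<1$. Then $B\le1$. If $B=0$, the first term of $\Psi$ is at least 1. If $B=X_p=1$, then $\alpha_p<1$ and $\sum_{\text{small}}\alpha_iX_i<1-\alpha_p$, so the term for $p$ is at least 1.

For the expectation, write $S_p=x_1+\dots+x_p$, with $S_0=0$, and apply (1) with $s=1/2$. By $(K_0)$, the first term has mean at most

$$4\exp\Big(-tS_h-t\sum_{\text{small}}\alpha_ix_i\Big)\le4e^{-t}.$$

Also $\Pr[B=X_p=1]\le e\,tx_p\,e^{-tS_h}$. Inequality $(K_p)$ says that $S_h+\frac12\sum_{\text{small}}\gamma_{pi}x_i\ge1+S_p/2$. Hence the term for $p$ has mean at most

$$2e\,tx_p\exp\Big(-tS_h-\frac t2\sum_{\text{small}}\gamma_{pi}x_i\Big)\le2e\cdot e^{-t}\cdot tx_p\,e^{-tS_p/2}.$$

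Since $x_p=S_p-S_{p-1}$,

$$\sum_ptx_p\,e^{-tS_p/2}\le\int_0^\infty te^{-ts/2}\,ds=2.$$

The total is at most $(4+4e)e^{-t}<15e^{-t}$. ∎

### The algorithm

Assume the CIP is feasible, and scale $w$ to be integral. A missing upper bound $u_i$ can be replaced by the largest $\lceil1/A_{ji}\rceil$ over the nonzero entries of its column. Choose a rational $t$ with $\ln(17D)\le t\le\ln(17D)+0.1$.

We handle the upper bounds with the knapsack-cover method of [2, 11]. For a set $F$ of columns and a row $j$, let $r_j=1-\sum_{i\in F}A_{ji}u_i$. If $r_j>0$, define the *residual row* $\alpha$ by

$$\alpha_i=0\quad(i\in F),\qquad\alpha_i=\min\{1,A_{ji}/r_j\}\quad(i\notin F).$$

Every feasible integer solution satisfies $(K_0)$ for this row. By Lemma 7 it also satisfies all the $(K_p)$.

Call $x\in[0,u]$ *good* if it satisfies these inequalities for all residual rows of the particular set $F(x)=\{i:tx_i\ge u_i\}$. In polynomial time we can either verify that $x$ is good or find a violated inequality.

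We can find a good $x$ with $w\cdot x\le\mathrm{OPT}$ as follows. For an integer $W$, run the ellipsoid method [8] on the polytope given by $0\le x\le u$, $w\cdot x\le W$, and the inequalities for all $F$. Stop at the first good query point of cost at most $W$. If no such point appears, the method certifies that the polytope is empty, so $W<\mathrm{OPT}$. Binary search on $W$ gives the required $x$.

For $i\in F(x)$ set $X_i=u_i$. For the other columns, let the $X_i$ be independent random roundings of $tx_i$. Then $X\le u$ and $\mathbb E[w\cdot X]\le t\cdot\mathrm{OPT}$. Let $\Psi_j$ be the function $\Psi$ of residual row $j$, and let $\Psi_j=0$ if $r_j\le0$. It does not depend on the coordinates in $F(x)$. By Lemma 8, $\mathbb E\Psi_j\le15e^{-t}$, and $\Psi_j(X)\ge1$ whenever $X$ violates row $j$.

Let $\kappa_j$ be the least cost of an integer vector in $[0,u]$ satisfying row $j$ alone. Restricting an optimal solution to the support of each row shows that $\sum_j\kappa_j\le D\cdot\mathrm{OPT}$. The standard FPTAS for minimum knapsack [10] gives such a vector $z^j$ of cost at most $1.1\kappa_j$.

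Output the coordinatewise maximum of $X$ and the vectors $z^j$ of the violated rows. It is feasible, and its cost is at most

$$w\cdot X+\sum_j(w\cdot z^j)\Psi_j(X).$$

This estimator has mean at most $(t+16.5De^{-t})\,\mathrm{OPT}\le(\ln D+3.95)\,\mathrm{OPT}$. Conditional expectations give the claimed deterministic algorithm.

For CMS, form a CIP with one row per job. It has one unit-cost column for each configuration together with an assignment of its blocks to jobs. The entry in row $j$ is the value that this machine gives to $j$. There are at most $|C|n^c$ columns, each with at most $\Delta$ nonzero entries, and the optimum is OPT. ∎

## 5. A fixed number of configurations: proof of Theorem 3

Consider the mixed-integer program

$$\min\Big\{\sum_\sigma y_\sigma:\ \sum_jx_j\le\sum_\sigma y_\sigma a_\sigma,\ \ v_j\cdot x_j\ge1\ \ \forall j,\ \ x_j\in\mathbb R_{\ge0}^k,\ \ y\in\mathbb Z_{\ge0}^C\Big\}.$$

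Its optimum is at most OPT. Mixed-integer programs with a fixed number of integer variables are solvable in polynomial time [12], so we can compute an optimal $(x,y)$.

Open $2y_\sigma$ machines of each configuration $\sigma$. Apply Lemma 6 to the vectors $2x_j$ and the integral supply $2\sum_\sigma y_\sigma a_\sigma$. Every job has fractional value at least 2, so every job is satisfied. ∎

## 6. Asymptotic hardness: proof of Theorem 4

We reduce from Vertex Cover, which is NP-hard to approximate within any constant below $\sqrt2$ [9]. The task is to enforce every edge constraint even when the schedule has almost 40% more blocks of every type than intended. We do this by recursively breaking the graph into short paths. The tree of jobs is reminiscent of the integrality-gap instances of Verschae and Wiese [16]. Blocks that satisfy a job outright play a similar role in [6].

Fix an integer $M\ge1$. There will be just one configuration, so each block type has a specified number of copies per machine. All unspecified values are zero. Isolated vertices are deleted from every graph we form.

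A *gadget* for a graph $H$ consists of block types, auxiliary jobs, and one *terminal* job for each vertex of $H$, with the following properties.

- **(C)** For every independent set $I$ of $H$, the blocks of $M$ machines can satisfy all auxiliary jobs together with the terminals in $I$.
- **(S)** The blocks of $m<7M/5$ machines cannot satisfy all auxiliary jobs together with two adjacent terminals.

A disjoint union of gadgets is a gadget for the disjoint union of their graphs.

**Lemma 9.** Paths with at most three edges have gadgets.

*Proof.* For the path $p_1p_2p_3p_4$, use no auxiliary jobs. Use one type per edge, with one copy per machine. The values, multiplied by $M$, are:

| | type $p_1p_2$ | type $p_2p_3$ | type $p_3p_4$ |
|---|---|---|---|
| $p_1$ | 1 | 0 | 0 |
| $p_2$ | 2/5 | 3/5 | 0 |
| $p_3$ | 0 | 3/5 | 2/5 |
| $p_4$ | 0 | 0 | 1 |

For (C), each terminal in $I$ takes all blocks of its incident edges.

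For (S), note that there are $m$ blocks of each type. So a satisfied $p_2$ takes at least $(5M-3m)/2$ blocks of type $p_1p_2$, and at least $(5M-2m)/3$ blocks of type $p_2p_3$. Satisfying $p_1$ and $p_2$ therefore requires $M+(5M-3m)/2\le m$, that is, $m\ge7M/5$. The pair $p_3,p_4$ is symmetric. Satisfying $p_2$ and $p_3$ requires $2(5M-2m)/3\le m$, that is, $m\ge10M/7>7M/5$.

For shorter paths, delete terminals. ∎

Say that $H'$ *simulates* $H$ if there is a graph homomorphism $\varphi:H'\to H$ with the following property. Write $n_p=|\varphi^{-1}(p)|$. For every edge $pq$ of $H$, the graph $H'$ has a matching between $\varphi^{-1}(p)$ and $\varphi^{-1}(q)$ of some size $n_{pq}\ge1$ with

$$n_p+n_q\le\tfrac52\,n_{pq}.\tag{3}$$

**Lemma 10.** If $H'$ simulates $H$, then a gadget for $H$ can be built from $M$ disjoint copies of a gadget for $H'$, plus one job and one type per vertex of $H$.

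*Proof.* For each vertex $p$ of $H$, add a type $T_p$ with $n_p$ copies per machine. Add a new terminal $p$ with value $1/(n_pM)$ for $T_p$. The $n_pM$ old terminals that map to $p$ are its *children*. They become auxiliary jobs, keep their old values, and have value 1 for $T_p$.

For (C), each $p\in I$ takes all blocks of $T_p$. The set $\varphi^{-1}(I)$ is independent. So the children of vertices in $I$, and all old auxiliary jobs, can be satisfied within their copies. For $p\notin I$, each child of $p$ takes one block of $T_p$.

For (S), suppose that $m<7M/5$ machines satisfy all auxiliary jobs and two adjacent terminals $p,q$. Terminal $p$ leaves at most $(m-M)n_p$ blocks of $T_p$, and likewise for $q$. By (3), the number of their children that receive a block of $T_p$ or $T_q$ is at most

$$(m-M)(n_p+n_q)<Mn_{pq}.$$

The $M$ copies contain $Mn_{pq}$ disjoint edges between children of $p$ and children of $q$. On one of these edges, neither endpoint receives such a block. Both endpoints, and all auxiliary jobs of their copy, are then satisfied by the types of that copy. This contradicts (S) for $H'$. ∎

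**Lemma 11.** For fixed $M$, a gadget for any graph $G$ can be built in polynomial time.

*Proof.* The bipartite double cover of $G$ simulates $G$, with $n_p=n_{pq}=2$. We then recurse on connected components $H$, all of which are bipartite. Paths with at most three edges are handled by Lemma 9. Every other $H$ falls under one of the following cases, each of which gives a bipartite $H'$ satisfying (3).

1. *$H$ has at least five edges.* Split its edges into five parts whose sizes differ by at most one. Let $H'$ consist of five disjoint copies of $H$, each omitting a different part. Then $n_p\le5$ and $n_{pq}=4$.

2. *$H$ is a 4-cycle.* Let $H'$ consist of four disjoint paths with four edges each. Each path maps once around the cycle, starting at a different vertex. Then $n_p=5$ and $n_{pq}=4$.

3. *$H$ is a path with four edges.* Let $H'$ consist of six disjoint copies, each omitting one edge. Each outer edge is omitted twice and each inner edge once. An outer edge has $n_p+n_q=4+6$ and $n_{pq}=4$. An inner edge has $n_p+n_q=12$ and $n_{pq}=5$.

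4. *$H$ is a tree with at most four edges and at least three leaves.* Choose three leaves. Let $H'$ consist of three disjoint copies, each omitting a different chosen leaf. An edge at a chosen leaf has $n_p+n_q=5$ and $n_{pq}=2$. Any other edge has $n_p+n_q=6$ and $n_{pq}=3$.

In case 1, a component with $\ell$ edges yields components with $\ell'\le\ell-\lfloor\ell/5\rfloor$ edges, so $\ell'-4\le\frac45(\ell-4)$. After $O(\log|E(G)|)$ levels, every component has at most four edges. Cases 2–4 then reach paths with at most three edges within two more levels.

Counting the $M$ copies in Lemma 10, each level multiplies the total number of edges by at most $5M$. The total size is $(5M)^{O(1+\log|E(G)|)}$, which is polynomial for fixed $M$. ∎

**The reduction.** Given $G$ and an integer $\tau\ge1$, take $M$ disjoint copies of a gadget for $G$. Add a *root* type, with $\tau$ copies per machine and value 1 for every terminal. The CMS instance consists of all terminal and auxiliary jobs.

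If $G$ has a vertex cover of size at most $\tau$, then $M$ machines suffice. In every copy, the terminals in the cover take one root block each, and (C) handles the other jobs.

Conversely, take a schedule with $m<7M/5$ machines. By (S), the terminals that receive a root block form a vertex cover in each copy. There are $m\tau$ root blocks, so some copy gives a cover of size at most $m\tau/M<7\tau/5$.

Suppose now that an algorithm as in Theorem 4 exists. Choose the constant $M$ so large that the algorithm uses fewer than $7M/5$ machines whenever $\mathrm{OPT}\le M$. Run the reduction for every $\tau\le|V(G)|$ and keep the smallest cover found. The run in which $\tau$ is the minimum cover size shows that this is a $7/5$-approximation for Vertex Cover. Since $7/5<\sqrt2$, this implies P = NP. ∎

## 7. Few block types: proof of Theorem 5

**(a)** Let $U$ be the largest $\lceil1/v_{ji}\rceil$ over all positive values. Let $\mathcal S_j$ be the set of bundles in $\{0,\dots,U\}^k$ that satisfy $j$. Truncating the entries of a satisfying bundle at $U$ keeps it satisfying. So the following LP has optimum at most OPT:

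$$\min\sum_\sigma y_\sigma\quad\text{subject to}\quad\sum_{S\in\mathcal S_j}\lambda_{jS}=1\ \ \forall j,\qquad\sum_{j,S}\lambda_{jS}S\le\sum_\sigma y_\sigma a_\sigma,\qquad\lambda,y\ge0.$$

Separation for its dual amounts to finding a cheapest bundle in $\mathcal S_j$ under given prices. This is an integer program in $k$ variables, which is solvable in polynomial time [12]. The ellipsoid method [8] therefore gives an optimal basic solution of the LP.

That solution has at most $n+k$ positive variables. Let $s\ge1$ be the number of positive $y_\sigma$. Let $F$ be the set of jobs with at least two positive $\lambda_{jS}$. Every job has at least one, so $s+|F|\le k$.

Open $\lceil y_\sigma\rceil$ machines of each configuration, which is fewer than $\mathrm{OPT}+s$ in total. Give each job outside $F$ its unique bundle. The remaining supply is integral and covers the vectors $x_j=\sum_S\lambda_{jS}S$ for $j\in F$. Apply Lemma 6 to them.

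Each job in $F$ now lacks at most the value of one block of its most valuable type, and one extra machine provides that block. The total is less than $\mathrm{OPT}+s+|F|\le\mathrm{OPT}+k$. Being an integer, it is at most $\mathrm{OPT}+k-1$.

**(b)** Here $k\le c|C|$ is fixed. If $\mathrm{OPT}\ge k/\varepsilon$, part (a) is a $(1+\varepsilon)$-approximation.

Otherwise, an optimal schedule has at most $R=\lfloor ck/\varepsilon\rfloor$ blocks. Dynamic programming over the jobs finds all supply vectors in $\{0,\dots,R\}^k$ that can satisfy all jobs, using $O(n(R+1)^{2k})$ transitions. Trying every vector of machine counts with sum below $k/\varepsilon$ then finds an optimal schedule. Run both procedures and return the better schedule.

**(c)** Nguyen and Elbassioni [13, Theorem 1] prove that the following problem is NP-hard. The input consists of three item types with supplies $b_1,b_2,b_3$, explicitly listed agents with additive positive integer valuations, and a threshold, all in binary. The question is whether some allocation gives every agent at least the threshold.

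Let $M=1+\max_ib_i$, and use the single configuration with one block of each type. Each agent becomes a job whose demand is the threshold. For each $i$, add a job that values only type $i$ and needs $M-b_i$ blocks of it. Then $M$ machines suffice if and only if the allocation exists.

Now take $h=\lfloor k/3\rfloor$ copies of this instance, on disjoint types and with separate configurations. The optimum is at most $hM$ in the yes case and at least $hM+h$ in the no case. An algorithm with additive error less than $h$ distinguishes the two. ∎

## 8. What remains open

For a fixed number of configurations, the best absolute ratio is exactly 2, but we have only placed the best asymptotic ratio between $7/5$ and $2$. We also do not know whether the ratio $\ln\Delta+O(1)$ can be achieved in polynomial time when $c$ is unbounded.
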